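# Record matchings and the higher moments of finitary codes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider a finitary code between two Bernoulli shifts of equal entropy. Harvey and Peres proved that if its coding radius has a finite moment of order $1/2$, then the two information functions have the same variance. They asked whether, for $k\ge 3$, a finite moment of order $1-1/k$ forces their $k$-th moments to agree. We show that the answer is negative for every $k\ge3$. We construct isomorphisms that change the $k$-th moment and whose coding radii, in both directions, have finite moments of all orders below $1-\frac1{2k-2}$. The construction runs record matchings inside the blocks of a record graph. We also show that $1-\frac1{2k-2}$ is the exact threshold when the radius is measured through the information common to the input and the output.

**Keywords:** finitary code, record map, Mass Transport Principle, informational variance.

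## 1. Introduction

Consider a rule that rewrites a two-sided i.i.d. sequence $X$ with marginal $p$ into an i.i.d. sequence $Y$ with marginal $q$, and that acts in the same way at every site. The rule is called finitary if $Y_0$ can be read from a finite random window $X_{[-N,N]}$. The smallest such $N$ is its coding radius. By the theorem of Keane and Smorodinsky [6], an invertible finitary rule exists whenever $p$ and $q$ have the same entropy. The tail of $N$, however, is constrained by the **information moments**

$$
m_j(p)=\sum_a p(a)\bigl(-\log_2 p(a)\bigr)^j ,\qquad j\ge1,
$$

of which the first is the entropy.

Harvey and Peres [5] proved that if $m_1(p)=m_1(q)$ and $\mathbb E[N^{1/2}]<\infty$, then $m_2(p)=m_2(q)$. We address three questions, the first of which is the open problem posed in their paper.

1. Let $k\ge3$ and $m_1(p)=m_1(q)$. Does $\mathbb E[N^{1-1/k}]<\infty$ imply $m_k(p)=m_k(q)$?
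2. How light can the tail of $N$ be when $m_k(p)\ne m_k(q)$?
3. Is there a positive statement of this kind for the higher moments?

Throughout, we write

$$
\theta_k=1-\frac1{2k-2},\qquad k\ge2 .
$$

Note that $\theta_2=1/2$, and that $\theta_k>1-1/k$ for $k\ge3$.

The first question has a negative answer for every $k\geq3$. We construct $p$ and $q$ whose information moments first differ at order $k$, together with an isomorphism whose coding radii in both directions satisfy

$$
\mathbb P[N>t]\le C(\log t)^3\,t^{-\theta_k}
$$

(Theorem 4.1). This gives a lower bound for the exponent in the second question. For instance, the third moment can change under a code with finite moments of all orders below $3/4$, whereas the proposed threshold was $2/3$.

For the third question, we introduce the **mutual radius** $N^*$. It is the smallest $n$ such that $X_0$ and $Y_0$ are determined by information that can be read from $X_{[-n,n]}$ and also from $Y_{[-n,n]}$. It dominates the coding radii in both directions, and our tail bound is in fact proved for $N^*$. We show that $\mathbb E[(N^*)^{\theta_k}]<\infty$ forces the first $k$ information moments to agree (Theorem 5.1). So $\theta_k$ is the exact threshold for the mutual radius. We do not determine whether the ordinary radius can have moments beyond $\theta_k$ when $m_k(p)\neq m_k(q)$ and $k\ge3$.

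Record maps are also studied in the thesis of Roy Choudhury [10]. There, each index of a stationary sequence is sent to its next record, descendants form intervals, and expectations are computed by mass transport. We use record maps twice. The records of a stationary sequence of heights cut $\mathbb Z$ into nested blocks. Inside each block, the records of a driftless walk match objects of opposite signs, and leave only the net sum unmatched.

The first finitary isomorphism is due to Meshalkin [7], and matching opposite signs along a walk is his device. Parry [8] showed that finite expected code lengths preserve the variance of the information. Schmidt [11] showed that they force $q$ to be a permutation of $p$. A recent preprint of Gabor [3] reaches all moments below $1/2$ for general vectors of equal entropy. None of these results is used below.

The closest earlier work is [5]. For even $k$, it gives a pair whose moments first differ at order $k$, and an isomorphism with finite moments of all orders below $1-1/k$. Up to an extra fair bit, we use the same pair. We also borrow its step of pairing undecided sites and merging the pairs that fail. What is new is to freeze one coordinate, so that the undecided sites acquire signs, and to delay each round of pairing until these signs have cancelled. Cutting the line at rare words goes back to [6], and common information is the notion of Gács and Körner [4].

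Section 2 contains the definitions and the quoted results. Section 3 describes the two record maps. Section 4 constructs the code and bounds its radius. Section 5 proves the converse for the mutual radius.

## 2. Preliminaries

### 2.1 Codes and their radii

Probability vectors are finite and have positive entries. Let $B(p)$ be the Bernoulli shift on $\mathbb Z$ with marginal $p$. A **homomorphism** $\varphi:B(p)\to B(q)$ is a measurable map that commutes with the shift and sends $p^{\mathbb Z}$ to $q^{\mathbb Z}$. It is an **isomorphism** if it has a measurable inverse almost everywhere.

Let $X$ have law $p^{\mathbb Z}$ and let $Y=\varphi(X)$. The **coding radius** $N_\varphi(x)$ is the least $n\ge0$ such that $Y_0$ is a.s. constant on the event $\{X_{[-n,n]}=x_{[-n,n]}\}$.

**Definition 2.1.** For a finite interval $I\subset\mathbb Z$, let $\mathcal C_I$ be the σ-field of events that agree a.s. with an event of $\sigma(X_I)$ and also with an event of $\sigma(Y_I)$. Modulo null sets, it has finitely many atoms.

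A site $i\in I$ is **settled in $I$** if $(X_i,Y_i)$ is a.s. constant on the atom of $\mathcal C_I$ that occurs. Let $U_I$ be the set of sites of $I$ that are not settled in $I$. The **mutual radius** is

$$
N^*=\inf\{n\ge0:\ 0\notin U_{[-n,n]}\}.
$$

The random set $U_I$ is $\mathcal C_I$-measurable. If $I\subset J$, then $\mathcal C_I\subset\mathcal C_J$, and so

$$
U_J\cap I\subset U_I. \tag{2.1}
$$

An atom of $\mathcal C_I$ is a union of cylinders of $X_I$, and also a union of cylinders of $Y_I$. Hence $N_\varphi(X)\le N^*$ a.s. For an isomorphism, we also have $N_{\varphi^{-1}}(Y)\le N^*$ a.s.

### 2.2 Three classical results

**Mass Transport Principle on $\mathbb Z$** (see [1]). Let $g(i,j)\ge0$ be random variables whose joint law is invariant under $(i,j)\mapsto(i+1,j+1)$. Then $\mathbb E\sum_j g(0,j)=\mathbb E\sum_j g(j,0)$.

**Maximal entropy** (see [2]). For a finite set $S$, the uniform product measure is the only shift-invariant probability measure on $S^{\mathbb Z}$ with entropy $\log|S|$.

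**Rosenthal's inequality** [9]. For $s\ge1$, there is a constant $C_s$ such that i.i.d. non-negative random variables $\zeta_1,\dots,\zeta_M$ satisfy

$$
\|\zeta_1+\dots+\zeta_M\|_s\le C_s\bigl(M\,\mathbb E[\zeta_1]+M^{1/s}\|\zeta_1\|_s\bigr).
$$

## 3. Record maps

In this section, we describe the two record maps on which the code is built. The first acts on a finite list of signs, and the second on a stationary sequence.

### 3.1 Record matching of signs

Let $\sigma_1,\dots,\sigma_n\in\{-1,+1\}$, and put $W_j=\sigma_1+\dots+\sigma_j$, with $W_0=0$. Call $j$ an up-step if $|W_j|>|W_{j-1}|$, and a down-step otherwise. Match each up-step $j$ with its next lower record

$$
\rho(j)=\min\{j'>j:\ |W_{j'}|<|W_j|\},
$$

when this exists. We call this the **record matching** of the list.

**Lemma 3.1.** The matched pairs are disjoint, and each consists of two opposite signs. Exactly $|W_n|$ indices are unmatched, and they all have the sign of $W_n$. The matching is unchanged when all the signs are reversed.

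*Proof.* Every $\rho(j)$ is a down-step. A down-step from level $h$ to level $h-1$ is the image of exactly one up-step, namely the last preceding step from $h-1$ to $h$. So the pairs are disjoint, all down-steps are matched, and $|W_n|$ up-steps are left.

If $j$ is matched, then $W$ does not vanish on $[j,\rho(j)-1]$. Step $j$ moves it away from $0$ and step $\rho(j)$ moves it towards $0$, so the two signs are opposite. If $j$ is an unmatched up-step, then $W$ does not vanish on $[j,n]$, so $\sigma_j$ is the sign of $W_n$. Finally, the matching depends only on $|W|$. ∎

### 3.2 Blocks of the record graph

Fix an integer $r\ge1$, and let $\eta=(\eta_i)_{i\in\mathbb Z}$ be i.i.d. fair bits. Every site is called a $0$-cut. For $m\ge1$, a site $i$ is an **$m$-cut** if

$$
\eta_i=1\quad\text{and}\quad\eta_{i-1}=\dots=\eta_{i-2rm+1}=0 .
$$

A given site is an $m$-cut with probability $4^{-rm}$, and every $(m+1)$-cut is an $m$-cut. Almost surely, for each $m$, the set of $m$-cuts is unbounded in both directions.

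Let $H_i$ be the largest $m$ for which $i$ is an $m$-cut. Consider the strict record map of the stationary sequence $H$,

$$
R(i)=\min\{j>i:\ H_j>H_i\}.
$$

For each $m$, group together the sites $i$ for which the first term of height at least $m$ in $i,R(i),R^2(i),\dots$ is the same. This term is the first $m$-cut at or after $i$. So the groups are the intervals $(j',j]$, where $j'<j$ are consecutive $m$-cuts. We call them **$m$-blocks**. The $0$-blocks are singletons, and each $m$-block is a finite union of $(m-1)$-blocks.

**Notation.** We write $\mathbb E_m$ for the expectation conditioned on $0$ being an $m$-cut. Under $\mathbb E_m$, $B$ denotes the $m$-block that ends at $0$.

**Lemma 3.2.** Let $m'\le m$. Let $F(B')\ge0$ be assigned to each $m'$-block $B'$, as a shift-covariant function of a stationary sequence that includes $\eta$. Then

$$
\mathbb E_m\Bigl[\sum_{B'\subset B}F(B')\Bigr]=4^{r(m-m')}\,\mathbb E_{m'}[F(B)] .
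$$

*Proof.* Let each $m'$-cut send the value of $F$ on the $m'$-block ending there to the first $m$-cut at or after it. The mean mass leaving $0$ is $4^{-rm'}\mathbb E_{m'}[F(B)]$. The mean mass entering $0$ is $4^{-rm}$ times the left-hand side. Apply the Mass Transport Principle. ∎

## 4. The exchange code

In this section, we prove the following theorem. We first define the vectors and the code. We then count the sites that remain undecided at each stage, and show that the code is an isomorphism.

**Theorem 4.1.** For every $k\ge2$, there exist probability vectors $p$ and $q$ such that

$$
m_j(p)=m_j(q)\quad(1\le j<k),\qquad m_k(p)\ne m_k(q),
$$

and an isomorphism $\Phi:B(p)\to B(q)$ whose mutual radius satisfies, for a constant $C=C(k)$,

$$
\mathbb P[N^*>t]\le C(\log t)^3\,t^{-\theta_k},\qquad t\ge2 .
$$

**Corollary 4.2.** For every $k\ge3$, there is a finitary isomorphism $\Phi$ between Bernoulli shifts with $m_k(p)\neq m_k(q)$ such that both $N_\Phi$ and $N_{\Phi^{-1}}$ have a finite moment of order $1-1/k$.

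*Proof.* Both radii are at most $N^*$, and $1-1/k<\theta_k$. ∎

### 4.1 The two probability vectors

Fix $k\ge2$ and put $r=k-1$. We use three letters $0,1,1'$. The **class** of the letter $0$ is $0$, and the class of $1$ and of $1'$ is $1$.

A **symbol** is a tuple $(\eta,\xi^0,\xi^1,\dots,\xi^r)$ made of a bit and $k$ letters. We say that $\xi^j$ is its letter in row $j$. Its **weight** $J$ is the sum of the classes of its letters. Give the symbol the mass $2^{-k-J}$. Let $p$ be the resulting vector on the symbols of even weight, and $q$ the resulting vector on the symbols of odd weight.

Equivalently, one samples from $p$ (resp. $q$) as follows. Choose $\eta$ uniformly. Choose the vector of classes uniformly among the even (resp. odd) vectors of $\{0,1\}^k$. Then choose between $1$ and $1'$ with an independent fair coin in each row of class $1$.

**Lemma 4.3.** We have $m_j(p)=m_j(q)$ for $j<k$, and $m_k(p)-m_k(q)=(-1)^k\,k!\,2^{1-k}$.

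*Proof.* A symbol of weight $i$ has information $k+i$. The total mass of these symbols is $\binom ki2^{1-k}$. Therefore

$$
m_j(p)-m_j(q)=2^{1-k}\sum_{i=0}^k(-1)^i\binom ki(k+i)^j .
$$

The sum is $(-1)^k$ times the $k$-th finite difference of a monic polynomial of degree $j$. ∎

**Example 4.4.** For $k=3$, the vector $p$ has $2$ entries equal to $1/8$ and $24$ entries equal to $1/32$. The vector $q$ has $12$ entries equal to $1/16$ and $16$ entries equal to $1/64$. Both have $m_1=9/2$ and $m_2=21$, while $m_3(p)=100.5$ and $m_3(q)=102$. For $k=2$, removing the bit $\eta$ gives Meshalkin's pair $(\frac12,\frac18,\frac18,\frac18,\frac18)$ and $(\frac14,\frac14,\frac14,\frac14)$.

### 4.2 Construction of the code

Let $x=(\eta_i,\xi_i^0,\dots,\xi^r_i)_{i\in\mathbb Z}$ be a sequence of symbols whose weights all have the same parity. Assume that, for each $m$, the $m$-cuts of $\eta$ are unbounded in both directions. The code will change the parity at every site by exchanging letters between sites. It never alters $\eta$ or row $0$.

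The **sign** $s_i$ of site $i$ is $+1$ if $\xi_i^0$ has class $0$, and $-1$ otherwise. Its **profile** $u_i\in\{0,1\}^r$ lists the classes of $\xi^1_i,\dots,\xi^r_i$. The sign determines the parity of the profile.

A **bundle of level $\ell$** is a set of $2^\ell$ sites with a common sign and a common profile. To **exchange row $j$** between two bundles of the same level is to swap, for each $n$, the row-$j$ letters of their $n$-th smallest sites.

The procedure maintains a family of disjoint **live** bundles, and a site is live if it lies in one of them. Initially, every site is a live bundle of level $0$.

**Stage $m$** ($m=1,2,\dots$). In each $m$-block, perform the following two operations for $\ell=0,1,\dots,m-1$, in this order.

1. **Cancellation.** List the live bundles of level $\ell$ in the block by their smallest sites, and take the record matching of their signs. For each matched pair, exchange rows $1,\dots,r$ and remove both bundles.
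2. **Pairing.** The remaining live bundles of level $\ell$ in the block have a common sign. Pair the first with the second, the third with the fourth, and so on. For each pair, **test** whether the two profiles are equal.
   - If they differ, exchange the first row in which they differ, and remove both bundles.
   - If they are equal, merge the two bundles into one live bundle of level $\ell+1$.

The letters of a site are modified only when it is removed. So every test reads original profiles, and each site takes part in at most one exchange between two bundles.

After stage $m$, an $m$-block contains at most one live bundle of each level $\ell<m$, and none of level greater than $m$. Its live bundles of level $m$ were all created in the last pairing, so they have a common sign.

If every site is removed at some stage, we denote the resulting sequence by $\Phi(x)$.

### 4.3 Number of live sites

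We now run the procedure on $X$ with law $p^{\mathbb Z}$. Let $w_i\in\{0,1\}^{r-1}$ consist of the first $r-1$ coordinates of $u_i$. The triples $(\eta_i,s_i,w_i)$ are i.i.d. and uniform. Two bundles of the same sign have equal profiles if and only if they have the same $w$.

For an $m$-block $B$, let $Z_\ell(B)$ be the sum of the signs of its live bundles of level $\ell$ after stage $m$.

**Lemma 4.5.** Fix $m\geq 0$.

1. Conditionally on $\eta$, the vectors $(Z_\ell(B))_{\ell\le m}$ of the different $m$-blocks are independent, and each has the same law as its negative.
2. Consider any pairing operation in a block. Condition on $\eta$, on the signs, and on the outcomes of all earlier tests in that block. Then the pairs merge independently, each with probability $2^{1-r}$.

*Proof.* Given $\eta$, the vector of a block is a function of the variables $(s_i,w_i)$ in that block. This gives independence. Now reverse all the signs in the block and keep the $w_i$. By Lemma 3.1, the cancellations involve the same bundles. The tests have the same outcomes. So the vector is replaced by its negative, and the reversal preserves the conditional law. This proves the first statement.

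For the second, order the finitely many operations performed in the block, including those of earlier stages. At each moment, the family of live bundles is determined by $\eta$, the signs and the outcomes of the tests made so far. We claim that, given these data, the values of $w$ on the live bundles are independent and uniform.

This holds initially. A cancellation discards bundles without reading $w$. A test with outcome "different" discards the two bundles that it has read. A test with outcome "equal" leaves a merged bundle whose value is uniform and independent of the others. The claim follows by induction. Two independent uniform elements of $\{0,1\}^{r-1}$ agree with probability $2^{1-r}$, which gives the second statement. ∎

**Proposition 4.6.** For all $m\ge0$,

$$
\mathbb P[\,0\text{ is live after stage }m\,]\le(2m+2)\,2^m\,4^{-rm}.
$$

*Proof.* Let $a_m=\mathbb E_m[Z_m(B)^2]^{1/2}$, so that $a_0=1$. Fix $m\ge1$, and let $\|\cdot\|$ denote the $L^2$ norm under $\mathbb E_m$.

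*Step 1: the inherited bundles.* For $\ell\le m-1$, let

$$
V_\ell=\sum_{B'\subset B}Z_\ell(B'),
$$

where $B'$ runs over the $(m-1)$-blocks contained in $B$. Given $\eta$, the terms are independent and centered, by Lemma 4.5. So Lemma 3.2 gives

$$
\|V_\ell\|^2=\mathbb E_m\Bigl[\sum_{B'\subset B}Z_\ell(B')^2\Bigr]=4^r\,\mathbb E_{m-1}[Z_\ell(B)^2].
$$

Therefore $\|V_\ell\|\le2^r$ for $\ell\le m-2$, and $\|V_{m-1}\|=2^ra_{m-1}$.

*Step 2: the carries.* Let $K_\ell$ be the sum of the signs of the level-$\ell$ bundles created in $B$ during stage $m$, with $K_0=0$. By Lemma 3.1, the cancellation at level $\ell$ leaves $|V_\ell+K_\ell|$ bundles. Hence

$$
|K_{\ell+1}|\le\tfrac12|V_\ell+K_\ell| .
$$

By induction on $\ell$ and Step 1, we get $\|K_\ell\|\le2^r$ for all $\ell\le m-1$. Thus the number $G=|V_{m-1}+K_{m-1}|$ of bundles entering the last pairing satisfies

$$
\|G\|\le2^r(a_{m-1}+1).
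$$

*Step 3: the last pairing.* By Lemma 4.5, given $G$, the variable $|Z_m(B)|$ is binomial with parameters $\lfloor G/2\rfloor$ and $2^{1-r}$. Its conditional second moment is therefore at most $(2^{-r}G)^2+2^{-r}G$. It follows that

$$
a_m^2\le(a_{m-1}+1)^2+(a_{m-1}+1)\le\bigl(a_{m-1}+\tfrac32\bigr)^2 .
$$

So $a_m\le1+\frac32m$ for all $m$.

*Step 4: counting sites.* After stage $m$, the number of live sites in $B$ is at most

$$
\sum_{\ell<m}2^\ell+2^m|Z_m(B)|\le2^m\bigl(1+|Z_m(B)|\bigr).
$$

Its mean under $\mathbb E_m$ is at most $2^m(1+a_m)\le(2m+2)2^m$. Apply Lemma 3.2 with $m'=0$, taking for $F(\{i\})$ the indicator that $i$ is live after stage $m$. ∎

The bound tends to $0$. By stationarity, a.s. every site is removed, so $\Phi(X)$ is defined.

### 4.4 Bijectivity of the code

**Lemma 4.7.** Suppose that $y=\Phi(x)$ is defined. Then the parity of the weight is changed at every site. The procedure run on $y$ has the same live bundles and the same test outcomes at every moment as the procedure run on $x$. Moreover, $\Phi(y)=x$.

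*Proof.* Two bundles removed by a cancellation have opposite signs, so their profiles have opposite parities. Exchanging rows $1,\dots,r$ therefore changes the parity at each of their sites. For two bundles removed by a pairing, exactly one class changes at each site. This proves the first statement.

Next, let $A$ be a bundle that is live at some moment of the run on $x$. It is contained in a bundle that is eventually removed. At that moment, all sites of this larger bundle receive the same rows from a partner bundle, whose profile is constant. Hence all sites of $A$ have a common profile in $y$.

We now compare the two runs, by induction on the operations in a block. The sequences $x$ and $y$ have the same $\eta$ and the same signs. So, as long as the live bundles agree, the cancellations and the pairs to be tested agree.

Consider a tested pair $A,A'$. If the profiles are equal in $x$, then $A\cup A'$ becomes a live bundle. By the previous paragraph, the profiles are then equal in $y$. If the profiles differ in $x$, then one row in which they differ is exchanged, and these sites are never modified again. So their profiles in $y$ differ in exactly the same rows as in $x$.

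Thus the two runs agree, and they exchange the same rows between the same sites. Performing these exchanges twice restores $x$. ∎

**Proposition 4.8.** The map $\Phi$ is an isomorphism from $B(p)$ to $B(q)$, and its inverse is given by the same procedure.

*Proof.* The map is measurable and commutes with the shift. By Lemma 4.7, it suffices to show that $Y=\Phi(X)$ has law $q^{\mathbb Z}$.

Call the **skeleton** of a sequence the sequence of its bits $\eta_i$ and its vectors of classes. The exchanges depend only on the skeleton. So the skeleton of $Y$ is a shift-commuting measurable function of the skeleton of $X$. By Lemma 4.7, the converse also holds. The two skeleton processes are therefore isomorphic, and they have the same entropy.

The skeleton of $X$ is i.i.d. and uniform on a set of size $2^k$. The skeleton of $Y$ takes its values in a set of the same size, formed by a bit and an odd vector of $\{0,1\}^k$. By uniqueness of the measure of maximal entropy, it is i.i.d. and uniform on that set.

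Finally, condition on the skeleton of $X$, or equivalently on that of $Y$. The choices between $1$ and $1'$ in $X$ are independent fair coins, indexed by the positions (site, row) of class $1$. The exchanges carry them bijectively to the positions of class $1$ in $Y$. So the corresponding choices in $Y$ are also independent fair coins. ∎

### 4.5 Proof of Theorem 4.1

By Lemma 4.3 and Proposition 4.8, only the tail bound remains to be proved. For $m\ge1$, put

$$
L_m=(2rm)^2\,4^{rm},\qquad t_m=L_m+2rm .
$$

Let $E_m$ be the event that each of the intervals $[-L_m,-1]$ and $[0,L_m-1]$ contains an $m$-cut, and that site $0$ is removed by the end of stage $m$.

*Step 1: $N^*\le t_m$ a.s. on $E_m$.* The bits $\eta_i$ with $|i|\le t_m$ determine whether the two cuts exist. If they do, these bits also determine the $m$-block of $0$ and all its sub-blocks. The first $m$ stages in that block read only the symbols of the block. Hence, for all symbols $a$ and $b$, the event

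$$
E_m\cap\{X_0=a,\ Y_0=b\}
$$

is determined by $X_{[-t_m,t_m]}$.

By Lemma 4.7, the run on $Y$ has the same cuts, removes site $0$ at the same stage, and returns $X_0$ there. So the same event is a.s. determined by $Y_{[-t_m,t_m]}$. It therefore belongs to $\mathcal C_{[-t_m,t_m]}$. On each atom contained in it, $(X_0,Y_0)$ is constant.

*Step 2: the probability of $E_m^c$.* An interval of $L_m$ sites contains $2rm\,4^{rm}$ sites spaced $2rm$ apart. These sites are $m$-cuts independently, each with probability $4^{-rm}$. So the interval contains no $m$-cut with probability at most $e^{-2rm}\le4^{-rm}$. Together with Proposition 4.6, this gives

$$
\mathbb P[N^*>t_m]\le(2m+4)\,2^m4^{-rm}=(2m+4)\,(4^{rm})^{-\theta_k},
$$

since $\theta_k=1-\frac1{2r}$.

*Step 3: general $t$.* For $t\ge t_1$, choose $m$ with $t_m\le t<t_{m+1}$. Then $t\le C'm^24^{rm}$ and $m\le C'\log t$, where $C'$ depends only on $k$. Therefore

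$$
\mathbb P[N^*>t]\le(2m+4)\,(C'm^2/t)^{\theta_k}\le C(\log t)^3\,t^{-\theta_k}.
$$

Increasing $C$ covers the range $2\le t<t_1$. ∎

## 5. Invariance of the moments under the mutual radius

In this section, $p$ and $q$ are arbitrary. We show that the exponent of Theorem 4.1 cannot be improved for the mutual radius.

**Theorem 5.1.** Let $k\ge2$, and let $\varphi:B(p)\to B(q)$ be a homomorphism whose mutual radius satisfies $\mathbb E[(N^*)^{\theta_k}]<\infty$. Then $m_j(p)=m_j(q)$ for all $1\le j\le k$.

**Corollary 5.2.** If $\mathbb E[(N^*)^\theta]<\infty$ for every $\theta<1$, then $q$ is a permutation of $p$.

*Proof.* By Theorem 5.1, the laws of $-\log_2p(X_0)$ and $-\log_2q(Y_0)$ have the same moments. They have finite supports, so they are equal. Hence each value occurs equally often among the entries of $p$ and of $q$. ∎

We prove two lemmas before proving the theorem. The first shows that a bound on the mean number of unsettled sites extends to its higher moments. The second bounds the information that remains undetermined on an atom.

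**Notation.** Let $f_n=|U_{[1,n]}|$. Let $\kappa$ be the largest value of $-\log_2$ on the entries of $p$ and $q$. For a finite interval $I$, put

$$
S_I=-\sum_{i\in I}\log_2p(X_i),\qquad T_I=-\sum_{i\in I}\log_2q(Y_i).
$$

**Lemma 5.3.** Under the assumption of Theorem 5.1, there is an integer $M\ge2$ with the following property. For every $n_0\ge1$, along the sequence $n=n_0M^i$, $i\to\infty$, we have

$$
\mathbb E[f_n^{\,d}]=o(n)\qquad\text{for all }1\le d\le2k-2 .
$$

*Proof.* Write $\theta=\theta_k$. By (2.1), a site $i\in U_{[1,n]}$ is not settled in the interval of radius $\min(i-1,n-i)$ centered at $i$. By stationarity,

$$
\mathbb E[f_n]\le2\sum_{h=0}^{n-1}\mathbb P[N^*>h]=2\,\mathbb E[\min(N^*,n)] .
$$

Now $\min(N^*,n)/n^{1-\theta}$ is at most $(N^*)^\theta$, and it tends to $0$ a.s. By dominated convergence, $\mathbb E[f_n]=o(n^{1-\theta})$.

Split $[1,Mn]$ into $M$ intervals $I_1,\dots,I_M$ of length $n$. By (2.1), $f_{Mn}\le\sum_c|U_{I_c}|$. Each term is a.s. a function of $X_{I_c}$, so the terms are i.i.d. copies of $f_n$. Take $s=2k-1$, and put $b_n=\|f_n\|_s/n^{1-\theta}$. Rosenthal's inequality gives

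$$
b_{Mn}\le C_sM^{\theta}\,\frac{\mathbb E[f_n]}{n^{1-\theta}}+C_sM^{1/s-(1-\theta)}\,b_n .
$$

Since $1/s<1-\theta$, we can fix $M$ such that the coefficient of $b_n$ is at most $1/2$. The first term tends to $0$, so $b_n\to0$ along $n=n_0M^i$. For $d\le2k-2$, we conclude that

$$
\mathbb E[f_n^{\,d}]\le\|f_n\|_s^{\,d}=o\bigl(n^{d/(2k-2)}\bigr)=o(n).\qquad∎
$$

**Lemma 5.4.** On each atom $A$ of $\mathcal C_I$, both $S_I+\log_2\mathbb P[A]$ and $T_I+\log_2\mathbb P[A]$ lie a.s. in $[0,\kappa|U_I|]$.

*Proof.* Up to null sets, $A$ contains the cylinder of $X_I$ that occurs, and $A$ is contained in the cylinder of $X_{I\setminus U_I}$ that occurs. Hence

$$
2^{-S_I}\le\mathbb P[A]\le\prod_{i\in I\setminus U_I}p(X_i)\le2^{-S_I+\kappa|U_I|}.
$$

The same argument applies to $Y$. ∎

*Proof of Theorem 5.1.* For $j\ge0$ and a finite interval $I$, define

$$
D_j(I)=\mathbb E\bigl[S_I^{\,j}-T_I^{\,j}\,\big|\,\mathcal C_I\bigr].
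$$

Let $(\mathrm P_j)$ be the statement that $D_i(I)=0$ a.s. for all $i\le j$ and all $I$. The statement $(\mathrm P_0)$ is trivial. In Steps 1 and 2, we fix $j\geq1$ and assume $(\mathrm P_{j-1})$.

*Step 1: $D_j$ is bounded in terms of the unsettled sites.* Let $c=\log_2\mathbb P[A]$, where $A$ is the atom of $\mathcal C_I$ that occurs. By the binomial formula and $(\mathrm P_{j-1})$,

$$
D_j(I)=\mathbb E\bigl[(S_I+c)^j-(T_I+c)^j\,\big|\,\mathcal C_I\bigr].
$$

Lemma 5.4 then gives

$$
|D_j(I)|\le(\kappa|U_I|)^j. \tag{5.1}
$$

*Step 2: $D_j$ is additive in conditional mean.* Let the interval $I'$ be the union of consecutive intervals $I_1,\dots,I_L$ of equal length. Let $\mathcal G=\mathcal C_{I_1}\vee\dots\vee\mathcal C_{I_L}$, which is contained in $\mathcal C_{I'}$.

The blocks $X_{I_c}$ are independent, and $\mathcal C_{I_c}\subset\sigma(X_{I_c})$ modulo null sets. So, for all non-negative integers $e_1,\dots,e_L$,

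$$
\mathbb E\Bigl[\prod_cS_{I_c}^{\,e_c}\,\Big|\,\mathcal G\Bigr]=\prod_c\mathbb E\bigl[S_{I_c}^{\,e_c}\,\big|\,\mathcal C_{I_c}\bigr].
$$

The same identity holds for $T$, because the blocks $Y_{I_c}$ are also independent and $\mathcal C_{I_c}\subset\sigma(Y_{I_c})$.

Expand $S_{I'}^{\,j}$ and $T_{I'}^{\,j}$ by the multinomial formula. By $(\mathrm P_{j-1})$, the terms in which every exponent is less than $j$ have the same conditional expectation in the two expansions. What remains is

$$
\mathbb E[D_j(I')\mid\mathcal G]=\sum_{c=1}^LD_j(I_c). \tag{5.2}
$$

The terms on the right are i.i.d., since they are the same function of disjoint blocks of $X$.

*Step 3: $(\mathrm P_{k-1})$ holds.* Let $j\le k-1$, and assume $(\mathrm P_{j-1})$. Fix an interval $I$ of length $n_0$, and use (5.2) with $L=M^i$ intervals of this length. The sum of $L$ i.i.d. variables has second moment at least $L$ times that of one term. By Jensen's inequality and (5.1),

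$$
L\,\mathbb E[D_j(I)^2]\le\mathbb E[D_j(I')^2]\le\kappa^{2j}\,\mathbb E\bigl[f_{n_0L}^{\,2j}\bigr].
$$

Since $2j\le2k-2$, the right-hand side is $o(L)$ by Lemma 5.3. So $D_j(I)=0$ a.s., and $(\mathrm P_j)$ holds. By induction, $(\mathrm P_{k-1})$ holds. Taking $I=\{0\}$ and expectations gives $m_j(p)=m_j(q)$ for $j\le k-1$.

*Step 4: the $k$-th moment.* Since $(\mathrm P_{k-1})$ holds, (5.1) and (5.2) are valid for $j=k$. Take expectations in (5.2), with $L=M^i$ singletons. This gives

$$
L\,|m_k(p)-m_k(q)|=\bigl|\mathbb E[D_k(I')]\bigr|\le\kappa^k\,\mathbb E[f_L^{\,k}].
$$

Since $k\le2k-2$, the right-hand side is $o(L)$ by Lemma 5.3. Hence $m_k(p)=m_k(q)$. ∎

**Remark 5.5.** For the vectors of Section 4.1, Theorems 4.1 and 5.1 together give the exact range of moments. For $\theta>0$, there is an isomorphism with $\mathbb E[(N^*)^\theta]<\infty$ if and only if $\theta<\theta_k$.
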